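\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{{\bf Z}}\newcommand{\bQ}{{\bf Q}}
\newcommand{\bC}{{\bf C}}\newcommand{\bP}{{\bf P}}
\newcommand{\cO}{{\cal O}}\newcommand{\ch}{{\rm ch}}
\newcommand{\pt}{{\rm pt}}\newcommand{\Pic}{{\rm Pic}}
\newcommand{\oK}{\overline{K}}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\begin{document}

\centerline{\Large\bf Realization and Non-vanishing Theorems for}
\vskip 2mm
\centerline{\Large\bf Simply Connected Projective Manifolds}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Every complex projective manifold of dimension at least two
has a smooth finite cover with the same fundamental group whose stable real
tangent bundle and higher Chern character are those of any given algebraic
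virtual bundle. As a consequence, every rational modular form of positive
weight is, up to a positive factor, the Witten genus of a simply connected
projective string manifold.\\

{\bf 0 Introduction}.
Let $X$ be a closed spin manifold of dimension $4m$, with Dirac operator $D^X$.
Its Witten genus [{\bf W}] is
\begin{equation}
W(X)={\rm Ind}\Big(D^X\otimes\bigotimes_{j=1}^\infty
{\rm Sym}_{q^j}(TX\otimes_{\bf R}\bC-\bC^{4m})\Big)\in\bZ[[q]].
\end{equation}
We call $X$ {\em string} if ${1\over2}p_1(X)=0$. Then $W(X)$ is a modular form
of weight $2m$ for $SL_2(\bZ)$.

Symmetry tends to force $W(X)=0$. Liu [{\bf Liu}] proved this for circle
actions whose equivariant first Pontrjagin class comes from $BS^1$. Liu, Ma and
Zhang [{\bf LiuMaZ}] established vanishing theorems of this kind in $K$-theory,
for families of Spin$^c$ and almost complex manifolds. The published results
on projective string manifolds known to us are vanishing theorems too. They
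concern complete intersections, in projective space (Landweber and Stong, see
[{\bf HBJ}, \S6.3]) and in other spaces with symmetry ([{\bf CH}], [{\bf HLL}],
[{\bf Wi}]). For K\"ahler metrics, the conjecture of H\"ohn and Stolz [{\bf S2}]
predicts that $W$ vanishes on every string Fano manifold. Fano manifolds are
projective and simply connected, so one may ask how much of this vanishing is
already forced by those two properties.

We show that none of it is. The reason is a general theorem on tangent bundles.
By a {\em projective manifold} we mean a connected smooth complex projective
variety, and its dimension is the complex one.

\begin{thm}\label{A}
Let $B$ be a projective manifold of dimension $n\geq2$, and let $E$ be a virtual
algebraic vector bundle on $B$. There are a projective manifold $X$ of general
type and a finite surjective morphism $f:X\to B$ such that

i) $f$ is bijective on $\pi_1$ and surjective on $\pi_2$;

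ii) $TX$ and $f^*E$ are stably isomorphic as real vector bundles;

iii) $\ch_k(TX)=f^*\ch_k(E)$ in $H^{2k}(X,\bQ)$ for all $k\geq2$.
\end{thm}

Let $\Omega_*^{\langle4k\rangle}$ be the bordism ring associated with the
$(4k-1)$-connected cover of $BO$. The case $k=2$ is string bordism.

\begin{thm}\label{B} Let $m\geq1$.

i) For $k\geq2$, every class in $\Omega_{4m}^{\langle4k\rangle}\otimes\bQ$ has a
positive multiple represented by a simply connected projective manifold.

ii) Every modular form of weight $2m$ for $SL_2(\bZ)$ with rational coefficients
has a positive multiple which is the Witten genus of a simply connected
projective string manifold.

iii) There are simply connected, almost parallelizable projective manifolds of
dimension $2m$ with positive signature, and others with negative signature.
\end{thm}

For instance, there is a simply connected projective string $12$-fold whose
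Witten genus is a nonzero multiple of the discriminant. Its $\widehat A$-genus
is zero, so it has a Riemannian metric of positive scalar curvature [{\bf S1}].
Our examples are of general type, and we do not decide the Fano case of the
H\"ohn--Stolz conjecture.

The main point of Theorem \ref{A} is that ii) and iii) can be achieved together
with i). Cyclic covers branched along ample divisors preserve $\pi_1$, but they
can only decrease $\ch_k(TX)$. Increasing it without creating fundamental group
is delicate already for surfaces, where it includes the problem of finding
simply connected surfaces of general type with positive signature. That problem
was solved by Moishezon and Teicher [{\bf MT}]; see [{\bf PPX}] for spin
surfaces and [{\bf RU}] for the optimal Chern slopes.

We use Hirzebruch's Kummer covers of arrangements [{\bf H}], general fibre
products over projective space in the manner of Bloch and Gieseker [{\bf BG}],
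and Deligne's connectedness theorem [{\bf FL}]. The geometric input is a normal
crossing pair, in each dimension, whose complement has abelian fundamental
group and whose logarithmic tangent bundle has positive top Chern character.

Section 1 shows that the changes of tangent bundle produced by covers satisfying
i) form a monoid. In Section 2 we prove that this monoid is a group, and deduce
Theorems \ref{A} and \ref{B}. The argument rests on two intermediate results,
which occupy Sections 3 and 4.

\section{\normalsize Fibre products over projective space}

Section 1.1 recalls the connectedness theorem and applies it to fibre products.
Section 1.2 translates the outcome into $K$-theory.

\subsection{\normalsize Simple covers}

A {\em simple cover} is a finite surjective morphism of projective manifolds
which is bijective on $\pi_1$ and surjective on $\pi_2$. A composite of simple
covers is simple. The following form of Deligne's theorem is
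[{\bf FL}, Theorem 9.2].

\begin{thm}\label{Del}
Let $V$ be a projective manifold with $\dim V\geq N+2$, let
$V\to\bP^N\times\bP^N$ be a finite morphism, and let $V'$ be the preimage of the
diagonal. Then $V'$ is connected, and there is an exact sequence
\begin{equation}\label{seq}
\pi_2(V')\to\pi_2(V)\to\bZ\to\pi_1(V')\to\pi_1(V)\to1,
\end{equation}
in which the second arrow is the difference of the two maps to
$\pi_2(\bP^N)=\bZ$.
\end{thm}

\begin{lemma}\label{cut}
Let $V\to B$ be a surjective morphism of projective manifolds, with
$\dim B\geq2$ and with all fibres of dimension $e=\dim V-\dim B$. Then some
smooth complete intersection $V_0\subset V$ of $e$ very ample divisors is finite
and surjective over $B$. The inclusion of $V_0$ is bijective on $\pi_1$ and
surjective on $\pi_2$.
\end{lemma}

{\em Proof} : Embed $V$ in a projective space. Containing a given variety of
positive dimension imposes at least $a+1$ conditions on hypersurfaces of degree
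$a$. So for $a\geq\dim B$, a general hypersurface lowers the dimension of every
fibre. Repeat this $e$ times, and apply the theorems of Bertini and
Lefschetz.\QED

We say that a morphism $u:X\to\bP^N$ from a projective manifold is {\em suitable}
if one of the following holds:

(A) $u$ is finite and $\dim X\geq2$;

(B) $N\geq2$, $\dim X=N+1$, and every fibre of $u$ has dimension one.

\noindent
Suitability is preserved when $X$ is replaced by a smooth finite cover. We often
omit pull-backs from the notation.

\begin{prop}\label{fib}
Let $u:X\to\bP^N$ be suitable, and let $v:Y\to\bP^N$ be a finite surjective
morphism from a simply connected projective manifold. For general
$g\in PGL_{N+1}(\bC)$,
$$X'=\{(x,y)\in X\times Y\mid g\,u(x)=v(y)\}$$
is a projective manifold, finite and surjective over $X$, and
\begin{equation}\label{tan}
TX'=TX+TY-T\bP^N\quad\mbox{in }K(X').
\end{equation}
If $v$ is simple, then so is $X'\to X$.
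\end{prop}

{\em Proof} : By Kleiman's theorem [{\bf Kl}], $gu$ and $v$ are transverse for
general $g$. This gives smoothness and (\ref{tan}). The map $X'\to X$ is finite,
flat and surjective because $v$ is.

In case (A), Theorem \ref{Del} applies to $V=X\times Y$, so $X'$ is connected.
Suppose that $v$ is simple. Then $\pi_2(Y)\to\bZ$ is onto, and (\ref{seq}) gives
$\pi_1(X')=\pi_1(X)$. Moreover, every element of $\pi_2(X)$ is the first
component of an element in the kernel of $\pi_2(V)\to\bZ$, so it lifts to
$\pi_2(X')$.

In case (B), choose $X_0\subset X$ finite over $\bP^N$ by Lemma \ref{cut}. For
general $g$, case (A) applies to its preimage $X_0'\subset X'$. Every component
of $X'$ maps onto $X$ and hence meets the connected set $X_0'$. So $X'$ is
connected. As $X_0'$ is a smooth ample divisor and $\dim X'\geq3$, we have
$\pi_1(X_0')=\pi_1(X')$. If $v$ is simple, the composite $X_0'\to X_0\to X$ is
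bijective on $\pi_1$ and surjective on $\pi_2$. It factors through $X'$, so
$X'\to X$ is simple.\QED

\subsection{\normalsize A monoid in the $K$-theory of projective space}

Let $K(X)$ be the topological $K$-group of a projective $n$-fold $X$. Write
$\xi\equiv\xi'$ if the underlying real virtual bundles are stably isomorphic and
$\ch_k(\xi)=\ch_k(\xi')$ for all $k\geq2$. Denote the quotient group by
$\oK(X)$. It is finitely generated and contravariant in $X$. The map
\begin{equation}\label{chinj}
(\ch_k)_{k\geq2}:\ \oK(X)\to\bigoplus_{k\geq2}H^{2k}(X,\bQ)
\end{equation}
has finite kernel, since the Pontrjagin character detects reduced $KO$-theory
up to torsion.

Let $\pt_X\in K(X)$ be the class of a point. A product of $n$ classes of rank
zero is an integer multiple of $\pt_X$, and the integer is the integral of its
$\ch_n$. If $f:X'\to X$ is a finite cover, then $f^*\pt_X=(\deg f)\,\pt_{X'}$.

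For $N\geq2$, let $S_N\subset\oK(\bP^N)$ be the set of classes $\xi$ for which
there is a simple cover $v:Y\to\bP^N$ with
\begin{equation}
TY\equiv v^*(T\bP^N+\xi).
\end{equation}

\begin{prop}\label{mon}
i) If $u:X\to\bP^N$ is suitable and $\xi\in S_N$, there is a simple cover
$f:X'\to X$ with $TX'\equiv f^*(TX+u^*\xi)$.

ii) $S_N$ is a submonoid of $\oK(\bP^N)$.

iii) $S_N$ contains $\cO(1)-\cO(a)$ for every $a\geq1$, and these classes
generate the group $\oK(\bP^N)$.
\end{prop}

{\em Proof} : Part i) is Proposition \ref{fib}, since $gu$ is homotopic to $u$.
Part ii) follows by taking for $u$ a simple cover of $\bP^N$.

For iii), project a smooth hypersurface $Y_a\subset\bP^{N+1}$ of degree $a$ from
a point outside it. This is a simple cover by the Lefschetz theorem, and
$TY_a-T\bP^N=\cO(1)-\cO(a)$. The bundles $\cO(a)$ with $a\geq1$ span $K(\bP^N)$,
so their differences span the classes of rank zero.\QED

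\section{\normalsize Realization and non-vanishing theorems}

Section 2.1 states the realization theorem for $\bP^n$ and derives Theorems
\ref{A} and \ref{B} from it. Section 2.2 reduces it to its top-degree part and
formulates the two intermediate results. Section 2.3 completes the induction.

\subsection{\normalsize The realization theorem and its consequences}

\begin{thm}\label{main} For every $n\geq2$ we have $S_n=\oK(\bP^n)$.
\end{thm}

{\em Proof of Theorem \ref{A}} : Choose a finite map $u:B\to\bP^n$. The fibre
product of $B$ with $Y_a$ is a simple cover of $B$. Its canonical bundle is
pulled back from $K_B\otimes u^*\cO(a-1)$, and is ample for large $a$. So we may
assume that $B$ is of general type, and then so are all its finite covers.

Write $E=E_1-E_2$, and let $V\to B$ be the fibre product of the full flag
bundles of $E_1$, $E_2$ and $TB$. Its fibres are simply connected, so Lemma
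\ref{cut} gives a simple cover $B'\subset V$ of $B$. In $K(B')$, both $E$ and
$TB'$ are integer combinations of algebraic line bundles. If $L$ is such a line
bundle and $H$ is sufficiently ample, the relation $L(1-H)^{n+1}=0$ expresses
$L$ through the very ample bundles $LH^j$, $j\geq1$. Therefore
$$E-TB'=\sum_i\pm\,u_i^*\cO(1)$$
for finitely many finite maps $u_i:B'\to\bP^n$. By Theorem \ref{main},
$\pm\cO(1)\in S_n$. Apply Proposition \ref{mon} i) once for each term.\QED

{\em Proof of Theorem \ref{B}} : i) Let $\Pi$ be the set of partitions
$\lambda=(\lambda_1,\dots,\lambda_r)$ of $m$ with all parts at least $k$. The
characteristic numbers $\int\prod_i\ch_{2\lambda_i}(TX)$, $\lambda\in\Pi$, depend
only on Pontrjagin classes. They identify
$\Omega_{4m}^{\langle4k\rangle}\otimes\bQ$ with $\bQ^\Pi$.

Let $\Sigma$ be the blow-up of $\bP^2$ at one point for each $\lambda\in\Pi$,
with exceptional curves $e_\lambda$. The class
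$\epsilon_\lambda=\cO(e_\lambda)-\cO(-e_\lambda)$ has Chern character
$2e_\lambda$. Put $B=\Sigma^m$, and index the factors by $\bZ/m$. If $\lambda$
has $r\geq2$ parts, set $t_i=\lambda_1+\cdots+\lambda_i$ and $t_0=0$. For
$1\leq i\leq r$, let $E_{\lambda,i}$ be the external product which has
$\epsilon_\lambda$ in the factors $t_{i-1}$ and $t_i$, has $\pt_\Sigma$ in the
factors strictly between them, and has $1$ elsewhere. If $\lambda=(m)$, let
$E_{\lambda,1}=\pt_B$. In both cases $E_{\lambda,i}$ is trivial on the
$(4\lambda_i-1)$-skeleton, and $z_{\lambda,i}=\ch(E_{\lambda,i})$ lies in
$H^{4\lambda_i}(B,\bQ)$.

Consider a nonzero product of classes $z_{\lambda,i}$ in top degree. No class is
repeated, because each contains a point class in some factor. If
$z_{\lambda,i}$ occurs and $r\geq2$, then its $e_\lambda$ in the factor $t_i$
must be multiplied by a second $e_\lambda$. Only $z_{\lambda,i+1}$, with indices
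modulo $r$, can supply it. So the product is
$z_{\lambda,1}\cdots z_{\lambda,r}$, and this product is indeed nonzero. Hence,
for integers $a_\lambda$ and
$$E=\sum_{\lambda\in\Pi}
(a_\lambda E_{\lambda,1}+E_{\lambda,2}+\cdots+E_{\lambda,r}),$$
we have $\int_B\prod_i\ch_{2\lambda_i}(E)=c_\lambda a_\lambda$, with nonzero
constants $c_\lambda$.

Let $f:X\to B$ be given by Theorem \ref{A}. Then $X$ is simply connected, $TX$ is
stably trivial on the $(4k-1)$-skeleton, and the characteristic numbers of $X$
are $(\deg f)\,c_\lambda a_\lambda$. Every ray in $\bQ^\Pi$ is obtained in this
way.

ii) Let $G_{2j}=-B_{2j}/4j+\sum_{l\geq1}\sigma_{2j-1}(l)q^l$ be the Eisenstein
series. For a string manifold,
$$W(X)=\int_X\exp\Big(\sum_{j\geq2}2G_{2j}\,\ch_{2j}(TX)\Big)$$
(see [{\bf HBJ}, \S6.3]). Since $G_4$ and $G_6$ generate the ring of rational
modular forms, ii) follows from i) with $k=2$.

iii) Take $B=\bP^{2m}$ and $E=\pm\pt_B$. Then $TX$ is stably trivial off a point.
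The only nonzero Pontrjagin class is $p_m$, whose coefficient in the $L$-genus is
nonzero. The two signs of $E$ give the two signs of the signature.\QED

{\bf Remark 2.1.} Theorem \ref{A} cannot include $k=1$, since $K_X-f^*K_B$ is
effective. Some algebraicity of $E$ is also necessary, since iii) implies that
$(\deg f)\,\ch_k(E)=f_*\ch_k(TX)$ is an algebraic class.

\subsection{\normalsize Two intermediate results}

\begin{lemma}\label{grp}
A submonoid $S$ of an abelian group is a subgroup if it contains a coset of a
subgroup $\Lambda$ of finite index.
\end{lemma}

{\em Proof} : Let $e$ be the index. The sums of $e$ elements of the coset fill
$\Lambda$, so $\Lambda\subset S$. For $s\in S$ we then have
$-s=(e-1)s+(-es)\in S$.\QED

Everything below the top degree is handled by induction on the dimension. Write
$\pt=\pt_{\bP^n}$, and consider the statement
\begin{equation}\label{low}
\mbox{for each $\xi\in\oK(\bP^n)$ there is $t\in\bZ$ with $\xi+t\,\pt\in S_n$.}
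\end{equation}

\begin{prop}\label{ind}
Statement (\ref{low}) holds for $n=2$. It holds for $n\geq3$ if
$S_{n-1}=\oK(\bP^{n-1})$.
\end{prop}

{\em Proof} : By Proposition \ref{mon} iii), the image of $S_n$ generates
$G=\oK(\bP^n)/\bZ\,\pt$. By Lemma \ref{grp}, it is enough to show that this image
contains a coset of a subgroup of finite index. For $n=2$ the group $G$ is
finite, so assume $n\geq3$.

Let $Q=(\bP^1)^n$, and note that $TQ\equiv0$. The quotient map
$\varphi:Q\to{\rm Sym}^n\bP^1=\bP^n$ is a simple cover. Let
$\varphi_i:Q\to{\rm Sym}^{n-1}\bP^1=\bP^{n-1}$ forget the $i$-th point. It is
suitable of type (B). Let $h$ denote the hyperplane class, and let $x_j$ be the
point class of the $j$-th factor of $Q$. Then $\varphi^*h=\sum_jx_j$ and
$\varphi_i^*h=\sum_{j\neq i}x_j$. From $x_j^2=0$ we get
\begin{equation}\label{sym}
\sum_{i=1}^n\varphi_i^*h^k=(n-k)\,\varphi^*h^k .
\end{equation}
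Let $\Lambda$ be the group of classes $\xi\in\oK(\bP^n)$ such that
$\varphi^*\xi\equiv\sum_i\varphi_i^*\eta$ for some $\eta\in\oK(\bP^{n-1})$. By
(\ref{sym}) and the finiteness of the kernel of (\ref{chinj}), every $\xi$ with
$\ch_n(\xi)=0$ has a positive multiple in $\Lambda$. So the image of $\Lambda$
has finite index in $G$.

Given $\xi\in\Lambda$, apply Proposition \ref{mon} i) to $\eta\in S_{n-1}$ along
$\varphi_1,\dots,\varphi_n$ in turn. The result is a simple cover $X\to Q$ with
$TX\equiv\varphi^*\xi$. Thus $\xi-T\bP^n\in S_n$ for every $\xi\in\Lambda$.\QED

To treat the top degree, let $Z$ be a projective $n$-fold and let $D=\sum_iD_i$
be a simple normal crossing divisor on it. Call a line bundle on $Z$
{\em $D$-free} if, for every $z\in Z$, it has a section whose divisor is
supported on $D$ and misses $z$. Such bundles are globally generated, and their
products are $D$-free. Call the pair $(Z,D)$ {\em admissible} if:

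(a) $Z$ is simply connected, $\Pic(Z)=H^2(Z,\bZ)$, and this group generates the
ring $H^*(Z,\bZ)$;

(b) $\Pic(Z)$ is generated by $D$-free line bundles, and some $D$-free line
bundle is ample;

(c) $\pi_1(Z\setminus D)$ is abelian;

(d) the number $s(Z,D)=n!\int_Z\ch_n(TZ)-\sum_iD_i^n$ is positive.

\begin{thm}\label{top}
Let $n\geq2$. If (\ref{low}) holds and there is an admissible pair of dimension
$n$, then $S_n$ contains a positive multiple of $\pt$.
\end{thm}

\begin{thm}\label{pairs}
Admissible pairs exist in every dimension $n\geq2$.
\end{thm}

Theorem \ref{top} is proved in Section 3, and Theorem \ref{pairs} in Section 4.

\subsection{\normalsize Proof of Theorem \ref{main}}

We use induction on $n$. By Proposition \ref{ind}, statement (\ref{low}) holds.
Theorems \ref{top} and \ref{pairs} then put a positive multiple of $\pt$ in
$S_n$.

To find a negative multiple, let $\gamma=\cO(1)-1$, so that $\gamma^n=\pt$. By
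(\ref{low}) there are integers $t_0,\dots,t_{n-1}$ such that $S_n$ contains
$-\gamma+t_0\pt$ and the classes $\gamma^j+t_j\pt$ for $1\leq j<n$. It also
contains
$$\cO(1)-\cO(a)=\gamma-\sum_{j=1}^n\binom aj\gamma^j.$$
Adding these classes with the appropriate multiplicities, we obtain
$$\Big(t_0+\sum_{j=1}^{n-1}t_j\binom aj-\binom an\Big)\pt\in S_n.$$
The coefficient is negative for large $a$.

So $S_n$ contains $e\bZ\,\pt$ for some $e\geq1$. For any $\xi$, multiplying
(\ref{low}) by $e$ gives $e\xi\in S_n$. By Lemma \ref{grp}, $S_n$ is a subgroup,
and by Proposition \ref{mon} iii) it is the whole group.\QED

\section{\normalsize Proof of Theorem \ref{top}}

Fix an admissible pair $(Z,D)$ of dimension $n$, and put $U=Z\setminus D$.
Section 3.1 constructs simply connected Kummer covers of exponent $r$. Measured
against suitable ample bundles, their top Chern character has size $r^n$.
Section 3.2 removes all lower terms at a cost of $O(r^{n-1})$.

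\subsection{\normalsize The Kummer covers}

\begin{lemma}\label{kum}
For each $r\geq1$ there are a simply connected projective manifold $Z_r$, a
finite surjective morphism $\pi:Z_r\to Z$ and a homomorphism
$\rho:\Pic(Z)\to\Pic(Z_r)$ such that:

i) $\rho(L)^r=\pi^*L$, and $\rho(L)$ is globally generated if $L$ is $D$-free;

ii) $TZ_r=\pi^*\big(TZ-\sum_i\cO(D_i)\big)+\sum_i\rho(\cO(D_i))$ in $K(Z_r)$.
\end{lemma}

{\em Proof} : Let $M$ be the group of invertible regular functions on $U$, modulo
constants. By (b), taking divisors gives an exact sequence of free abelian groups
$$0\to M\to\bigoplus_i\bZ D_i\to\Pic(Z)\to0.$$
By (a) and the homology sequence of $(Z,U)$, the dual sequence identifies
$H_1(U,\bZ)$ with ${\rm Hom}(M,\bZ)$. This group is generated by the meridians
$\mu_i$ of the $D_i$, and it equals $\pi_1(U)$ by (c). Let $U_r\to U$ be the
cover corresponding to the subgroup $rH_1(U,\bZ)$. It is obtained by adjoining
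the $r$-th roots of all elements of $M$. Let $Z_r$ be the normalization of $Z$ in
$U_r$.

Suppose that $z$ lies on $D_1,\dots,D_j$ and on no other component. By (b), each
$D_i$ is linearly equivalent to a divisor supported on components which miss
$z$. So there are $w_1,\dots,w_j\in M$ which are local equations of
$D_1,\dots,D_j$ at $z$. Near $z$, every element of $M$ is a monomial in the $w_i$
times a nowhere vanishing function. Over a small polydisc, $Z_r$ is therefore a
disjoint union of copies of the cover which adjoins
$w_1^{1/r},\dots,w_j^{1/r}$. It follows that $Z_r$ is smooth, that $\pi^*D_i=rR_i$
with $R_i$ smooth, and that $R=\sum_iR_i$ has normal crossings. Moreover
$TZ_r(-\log R)=\pi^*TZ(-\log D)$.

Define $\rho(\cO(\sum a_iD_i))=\cO(\sum a_iR_i)$. This is well defined because
the elements of $M$ have $r$-th roots on $U_r$. Part i) is now immediate. Part
ii) follows from the identity $TZ(-\log D)=TZ-\sum_i(\cO(D_i)-1)$ and its
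analogue on $Z_r$.

Finally, $\pi_1(U_r)$ maps onto $\pi_1(Z_r)$. It is generated by the classes
$r\mu_i$. These are meridians of components of $R$, so they vanish in
$\pi_1(Z_r)$.\QED

\subsection{\normalsize Removal of the lower terms}

Let $I$ be the augmentation ideal of the group ring $\bZ[\Pic(Z)]$, and put
$A=\bZ[\Pic(Z)]/I^{n+1}$. If $N_1,\dots,N_b$ is a basis of $\Pic(Z)$, then the
monomials of degree at most $n$ in the elements $N_j-1$ form a basis of $A$. The
natural map $A\to K(Z)$ is onto, by (a) and the Atiyah--Hirzebruch spectral
sequence. The map $\rho$ extends to a ring homomorphism $A\to K(Z_r)$. Let
$\psi^r$ be the endomorphism of $A$ induced by $L\mapsto L^r$, and set
$$\ell(a)=\int_Z\ch_n(a),\qquad \delta_r=r^{-n}\deg\pi .$$
For $a\in A$ we have
\begin{equation}\label{rho}
\pi^*a=\rho(\psi^ra),\qquad \ell(\psi^ra)=r^n\ell(a),\qquad
\int_{Z_r}\ch_n(\rho(a))=\delta_r\ell(a).
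\end{equation}

Fix an ample $D$-free bundle $H$ and finitely many $D$-free generators of
$\Pic(Z)$. Multiply $H$ by the monomials of degree at most $n$ in these
generators. This gives a finite set ${\cal L}$ of ample $D$-free bundles, which
spans $A$ because $H$ is a unit. For $L\in{\cal L}$, the bundle $\rho(L)$ is
ample and globally generated. So $n+1$ general sections define a finite map
$u_L:Z_r\to\bP^n$ with $u_L^*\cO(1)=\rho(L)$. Its degree is $\delta_r(L^n)$,
where $(L^n)$ is the self-intersection number on $Z$.

Choose $\tau\in A$ mapping to $TZ-\sum_i\cO(D_i)$. Then
$\ell(\tau)=s(Z,D)/n!>0$. By Lemma \ref{kum} ii) and (\ref{rho}),
\begin{equation}
TZ_r-u_H^*T\bP^n=\rho(\tau_r),\qquad
\tau_r=\psi^r\tau+\sum_i\cO(D_i)-(n+1)H+1 .
\end{equation}
In $\tau_r$, the coefficient of a basis monomial of degree $j$ is a polynomial in
$r$ of degree at most $j$. Separating the monomials of degree $n$ from the
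others, we can write
\begin{equation}\label{split}
\tau_r=\alpha_r+\sum_{L\in{\cal L}}c_L(r)L,\qquad
\alpha_r\in I^n,\qquad c_L(r)\in\bZ,\qquad c_L(r)=O(r^{n-1}).
\end{equation}
Consequently
\begin{equation}\label{alpha}
\rho(\alpha_r)=\delta_r\ell(\alpha_r)\,\pt_{Z_r},\qquad
\ell(\alpha_r)=r^n\ell(\tau)+O(r^{n-1}).
\end{equation}

By (\ref{low}) there are integers $t_\pm$, independent of $r$, such that
$\xi_\pm=\pm\cO(1)+t_\pm\pt$ lies in $S_n$. For each $L\in{\cal L}$, apply
Proposition \ref{mon} i) along $u_L$ exactly $|c_L(r)|$ times. Use $\xi_-$ if
$c_L(r)>0$, and $\xi_+$ if $c_L(r)<0$. This cancels the sum in (\ref{split}), and
each application contributes an additional term
$t_\pm\delta_r(L^n)\,\pt_{Z_r}$. By (\ref{alpha}), we obtain a simple cover
$p:Y\to Z_r$ such that, with $v=u_H\circ p$,
$$TY-v^*T\bP^n\equiv(\deg p)\,\delta_r
\big(r^n\ell(\tau)+O(r^{n-1})\big)\,\pt_Y.$$
For large $r$, then, $Y$ is simply connected and
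\begin{equation}\label{pos}
TY-v^*T\bP^n\equiv t\,\pt_Y\quad\mbox{for an integer }t>0 .
\end{equation}

The map $v$ need not be surjective on $\pi_2$, and $t$ need not be divisible by
$\deg v$. One more fibre product corrects both defects. As
$\pi_2(Y)=H_2(Y,\bZ)$ and $v$ is finite, the image of $\pi_2(Y)$ in
$\pi_2(\bP^n)=\bZ$ is nonzero. Choose $d>0$ in this image and divisible by
$\deg v$. Let $u:\bP^n\to\bP^n$ raise the coordinates to the $d$-th power, and
form the fibre product $X'\subset\bP^n\times Y$ of Proposition \ref{fib}. By
(\ref{seq}), $\pi_1(X')$ is finite, and the first projection is surjective on
$\pi_2$. Hence the universal cover $X''$ of $X'$ is a projective manifold, and
the first projection $f:X''\to\bP^n$ is a simple cover.

The degree of $X''$ over $Y$ is $d^n\deg f/\deg v$. From (\ref{tan}) and
(\ref{pos}),
$$TX''-f^*T\bP^n\equiv\frac{t\,d^n}{\deg v}\,f^*\pt .$$
The coefficient is a positive integer, which proves Theorem \ref{top}.\QED

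\section{\normalsize Proof of Theorem \ref{pairs}}

Condition (d) asks for an arrangement with many multiple points, and condition
(c) asks that these points leave no trace on the fundamental group. For
$n\geq3$, treated in Section 4.1, a general plane section avoids them. Surfaces
need another idea. In Section 4.2 we bend the lines of a special arrangement so
that every pair acquires a second, ordinary intersection point. Section 4.3
shows that these new points make the fundamental group abelian.

We use two classical results of Zariski (see [{\bf Di}, Chapter 4]). First, the
complement of a line arrangement in $\bP^2$ without triple points has abelian
fundamental group. Second, a hypersurface complement in $\bP^n$ has the same
fundamental group as its general plane section.

\subsection{\normalsize The case $n\geq3$}

Let $k=2n+1$. Choose points $p_1,\dots,p_k\in\bP^n$, no four of them coplanar.
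Let $Z$ be the blow-up at these points, with exceptional divisors $E_i$ and
hyperplane class $h$. Condition (a) is clear. The strict transforms $L_{ij}$ of
the lines $p_ip_j$ are disjoint, and $L_{ij}$ is the base locus of
$|h-E_i-E_j|$. For each unordered pair $\{i,j\}$, choose a general member
$D_{ij}$ of this system, and set
$$D=\sum_iE_i+\sum_{i<j}D_{ij}.$$

To see that $D$ has normal crossings, start with $\sum E_i$ and add the $D_{ij}$
one at a time. We keep the following property: each $L_{ab}$ whose divisor has
not yet been added meets the current divisor transversally, and only at smooth
points. Away from $L_{ij}$, the new divisor $D_{ij}$ is transverse to all earlier
strata by Bertini's theorem. Through a point of $L_{ij}$ there passes at most one
earlier component. It is transverse to $L_{ij}$, hence to $D_{ij}$. The property
is preserved because $D_{ij}\cdot L_{ab}\leq1$, and because a general $D_{ij}$
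avoids the finitely many points where $L_{ab}$ meets the earlier components.

The divisors $D_{ij}+E_i+E_j$ have no common point, so $h$ is $D$-free. For fixed
$i$, the $2n$ divisors $D_{ij}+E_j$ belong to $|h-E_i|$, and no two share a
component. A point lies on at most $n$ components of $D$, so $h-E_i$ is $D$-free.
These classes generate $\Pic(Z)$. The sum $h+\sum_i(h-E_i)$ is globally generated
and positive on every curve, hence ample. This proves (b).

The set $Z\setminus D$ is the complement of a hyperplane arrangement in $\bP^n$.
A general plane misses the $p_i$, so it cuts out lines without triple points.
This proves (c).

Blowing up a point lowers $n!\int\ch_n(TZ)$ by $n+(-1)^n$. Also
$E_i^n=(-1)^{n-1}$ and $D_{ij}^n=-1$. Therefore
\begin{equation}
s(Z,D)=n+1-kn+\binom k2=n+1>0,
\end{equation}
which is (d).

\subsection{\normalsize An arrangement of parabolas}

Choose a set $P$ of $k$ points in the $(x,y)$-plane, and $d>2k$ lines
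$$y=b_lx+c_l\qquad(1\leq l\leq d),$$
with the following properties: each line contains exactly three points of $P$,
the points have distinct $x$-coordinates, and the slopes $b_l$ are distinct. For
example, start with the points $(t,t^3)$ for integers $|t|\leq T$. Three of them
are collinear exactly when their parameters add up to zero. So $k=2T+1$, while
$d$ grows quadratically in $T$. Take $T$ large and apply a general projective
transformation. The $d$ lines are not all concurrent, since at most $k/2$ of them
pass through any point.

Assign a number $w_p\in\bC$ to each $p=(x_p,y_p)\in P$. Let $g_l(x)$ be the
polynomial of degree at most two with $g_l(x_p)=w_p$ at the three points of $P$
on the $l$-th line. Its $x^2$-coefficient $a_l$ is a linear form in $w$ which
involves all three values. Among any three of the lines, each has a point of $P$
lying on neither of the others. So any three of the forms $a_l$ are linearly
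independent. We may therefore fix $w$ such that the lines
\begin{equation}\label{dual}
Y=a_l+b_lX\qquad(1\leq l\leq d)
\end{equation}
in the $(X,Y)$-plane have no triple point. No two of them are parallel. Choose
$c>0$ so that all their intersection points lie in $|X|<c$.

Let ${\bf F}_2\to\bP^1$ be the Hirzebruch surface, with fibre class $F$ and
negative section $\sigma$. The complement of $\sigma$ is the total space of
$\cO(2)$. The graphs of polynomials of degree at most two are sections disjoint
from $\sigma$, and their class $C$ satisfies $C^2=2$. For small $\varepsilon>0$,
consider the sections
\begin{equation}
C_l:\quad y=b_lx+c_l+\varepsilon g_l(x).
\end{equation}
If $p\in P$ lies on the $l$-th line, then $C_l$ passes through
$p_\varepsilon=(x_p,y_p+\varepsilon w_p)$.

Near $x=\infty$ we use the coordinates $X=1/(\varepsilon x)$ and
$Y=y/(\varepsilon x^2)$ on $\cO(2)$. Let $\Delta\subset\bP^1$ be the disc
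$|X|\leq c$.

\begin{lemma}\label{par}
For small $\varepsilon$:

i) any two of the curves $C_l$ meet transversally at two points; one of these
lies over $\Delta$ and on no third curve, and the other lies outside $\Delta$;

ii) no point lies on all the $C_l$;

iii) the complement of $\bigcup_lC_l$ in $\cO(2)|_\Delta=\Delta\times\bC$ has
abelian fundamental group.
\end{lemma}

{\em Proof} : Over $\Delta$, the curve $C_l$ is the graph
$Y=a_l+b_lX+O(\varepsilon)$. The error is a polynomial in $X$ whose coefficients
are $O(\varepsilon)$. The arrangement (\ref{dual}) has only transverse double
points, all over the interior of $\Delta$. So for small $\varepsilon$ the two
arrangements are isotopic in $\Delta\times\bC$. The complement of (\ref{dual}) in
$\Delta\times\bC$ is a deformation retract of its complement in $\bC^2$. Together
with the line at infinity, (\ref{dual}) is an arrangement without triple points.
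This gives iii).

It also gives one transverse intersection point over $\Delta$ for each pair of
curves. A second one lies near the intersection point of the two original lines.
There are no others, since $C^2=2$. This proves i). Part ii) follows because the
original lines are not all concurrent.\QED

\subsection{\normalsize The case $n=2$}

Fix $\varepsilon$ as in Lemma \ref{par}. For $z\in{\bf F}_2$, let $m_z$ be the
number of curves $C_l$ through $z$. Let $Z$ be the blow-up of ${\bf F}_2$ at all
points with $m_z\geq3$, with exceptional curves $E_z$. Let $D$ consist of the
strict transforms of the $C_l$, the curves $E_z$, and two general fibres
$F_1,F_2$ lying outside $\Delta$. By Lemma \ref{par} i), $D$ has simple normal
crossings. Condition (a) is clear.

The class $F$ is $D$-free because of $F_1$ and $F_2$. The class $C$ is $D$-free
by Lemma \ref{par} ii). Given a blown-up point $z$, take three of the curves
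through $z$, and subtract $E_z$ from their total transforms. The resulting
divisors are disjoint along $E_z$. They have no common point elsewhere, because
the second intersection point of two of the curves lies on no third curve. So
$C-E_z$ is $D$-free. These classes generate $\Pic(Z)$. The sum
$F+C+\sum_z(C-E_z)$ is globally generated and positive on every curve, hence
ample. This proves (b).

For (c), consider the projection of
$$U=Z\setminus D={\bf F}_2\setminus\Big(F_1\cup F_2\cup\bigcup_lC_l\Big)$$
to $\bP^1$ minus two points. All its fibres are smooth, nonempty and connected.
So by [{\bf N}, Lemma 1.5] there is an exact sequence
\begin{equation}
\pi_1(U_x)\to\pi_1(U)\to\bZ\to1,
\end{equation}
where $U_x$ is a general fibre. Take $x\in\Delta$, and use the base point
$\sigma(x)$. The image $N$ of $\pi_1(U_x)$ is generated by meridians $\mu_l$ of
the punctures $C_l(x)$. The group $\pi_1(U_x\setminus\sigma)$ maps onto
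$\pi_1(U_x)$, and its map to $\pi_1(U)$ factors through the abelian group of
Lemma \ref{par} iii). Hence $N$ is abelian.

Choose a loop $\beta$ in $\sigma\cap U$ which maps to a generator of $\bZ$ and
avoids the fibres containing intersection points of the $C_l$. Conjugation by
$\beta$ acts on $N$ through the monodromy of $U_x$. This monodromy fixes each
puncture, since each $C_l$ is a section. So it sends $\mu_l$ to a conjugate of
$\mu_l$ in $\pi_1(U_x)$. As $N$ is abelian, $\beta$ commutes with $N$. Since
$\beta$ and $N$ generate $\pi_1(U)$, we get (c).

Finally, let $e$ be the number of blown-up points. The signature of $Z$ is $-e$,
so $2\int_Z\ch_2(TZ)=-3e$. The self-intersections of the components of $D$ add up
to $-e+2d-\sum_{m_z\geq3}m_z$. Every $C_l$ passes through three of the $k$ points
$p_\varepsilon$, and therefore
\begin{equation}
s(Z,D)=\sum_{m_z\geq3}(m_z-2)-2d
\geq\sum_{p\in P}(m_{p_\varepsilon}-2)-2d\geq d-2k>0.
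\end{equation}
This is (d), and Theorem \ref{pairs} follows.\QED

\end{document}
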